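\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Hierarchical Gaussian priors for periodic diffusions:\\
arbitrary hyperpriors, all dimensions\\ and the limits of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Gaussian series priors with random hyperparameters for the periodic drift of a continuously observed $d$-dimensional diffusion. If the scale is fixed, or the regularity parameter is bounded away from zero, then for an arbitrary hyperprior the prior mass condition alone gives posterior contraction in $L^2$. Standard hyperpriors that do not depend on the time horizon $T$ therefore attain the minimax rate $T^{-\beta/(d+2\beta)}$ for every smoothness $\beta>0$ and every $d$, without logarithmic factors. The restriction on the hyperparameters cannot be dropped. For $d=1$, independent gamma priors on the regularity and the precision give the minimax rate if and only if $\beta>1/2$, and for $\beta<1/2$ the posterior can be inconsistent.
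\end{abstract}

\section{Introduction}

Gaussian process (GP) priors are a common tool for recovering the periodic drift $b$ in
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+dB_t,\qquad X_0=0,
\end{equation}
from a path $X^T=(X_t:t\le T)$. For $d=1$ they were proposed in \cite{PPRS} and first analysed in \cite{PSZ}. In dimension $d$ the basic example is
\begin{equation}\label{eq:power}
b\given \alpha,L\ \sim\ L\sum_{k\ge1}k^{-1/2-\alpha/d}Z_k\phi_k,
\end{equation}
with orthonormal functions $\phi_k$ and independent standard normal $Z_k$. In practice the regularity $\alpha$ and the scale $L$ have to be learnt from the data.

For $d=1$, van Waaij and van Zanten \cite{WZ16} proved that a hyperprior on $L$ gives the rate $T^{-\beta/(1+2\beta)}$ for drifts of Sobolev smoothness $\beta\le\alpha+1/2$, and that a hyperprior on $\alpha$ gives it for all $\beta>0$. Their hyperpriors depend on $T$ and penalise rough priors exponentially. For instance, the density of $\alpha$ is proportional to $\exp(-T^{1/(1+2\alpha)})$. They left open whether ordinary hyperpriors work.

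Later work gives partial answers. An inverse gamma prior on $L^2$ is treated in \cite{WZ17}, for a randomly truncated series and with a logarithmic loss when $\beta>\alpha+1/2$. Van Waaij \cite{W19} obtains optimal rates for empirical Bayes choices of $\alpha$ and $L$, with a truncated series, $T$-dependent ranges, and $\alpha$ bounded below by a constant larger than $1/2$. He builds on Rousseau and Szab\'o \cite{RS}, whose hierarchical theorem requires exponentially small hyperprior mass outside a set on which testing conditions hold. In the white noise model explicit formulas allow ordinary hyperpriors on $L$ \cite{SVZ13} and, at the price of a slowly varying factor, on $\alpha$ \cite{KSVZ}.

For $d\ge2$ there is no local time, and the known contraction rates require a minimal smoothness. Nickl and Ray \cite{NR} obtain $T^{-\beta/(d+2\beta)}\log T$ for $\beta>\max(d-1,1)$ with truncated wavelet priors, and remark that the truncation level can be randomised. For gradient drifts, Giordano and Ray \cite{GR} obtain the rate without the logarithm for $\beta>\max(d-1,1/2)$, with Gaussian priors tuned to $\beta$.

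Our first main result removes the tail conditions on the hyperprior, the logarithms and the smoothness thresholds at once. For a large class of mixtures of GPs, in any dimension, it shows that sufficient prior mass near the truth implies contraction. In particular, for fixed $L$, \emph{every} continuous positive density for $\alpha$ on $(0,\infty)$ gives the rate $T^{-\beta/(d+2\beta)}$ for \emph{every} $\beta>0$. We also check that this rate is minimax in the periodic model.

It is then natural to conjecture that prior mass suffices for any hyperprior on $(\alpha,L)\in(0,\infty)^2$. Our second main result disproves this, already for $d=1$ and independent gamma priors on $\alpha$ and $L^{-2}$. That procedure adapts precisely to the smoothness levels $\beta>1/2$, and it is inconsistent at a drift that has every smoothness $\beta<1/2$. So adding a prior on the scale can destroy a procedure that is optimal without it.

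Several ideas in the proofs have precedents. As in \cite{RS}, we discard a hyperparameter when its prior gives little mass to the set where its own posterior sits. Comparison of the empirical and $L^2$-norms on finite-dimensional spaces is used in \cite{NR}, and Rosa \cite{Rosa} uses it to remove smoothness thresholds in regression. Our counterexample is a lacunary series, like the examples of bad coverage in \cite{SVZ15}. Its mechanism is related to that of \cite{BSW}: a mixture of distant parameters can fit the data well.

Section \ref{sec:model} describes the setting and Section \ref{sec:main} states the results. Section \ref{sec:aux} contains the general tools, and Sections \ref{sec:p1}--\ref{sec:p3} prove the theorems. Estimates for the diffusion are proved in the appendix.

\section{Model and prior}\label{sec:model}

Let $\TT^d=\RR^d/\mathbb Z^d$. Put $r=2$ if $d=1$, and fix any $r\in(d,\infty)$ if $d\ge2$. For $b\in L^r=L^r(\TT^d;\RR^d)$,
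\[
p_b(X^T)=\exp\Big(\int_0^Tb(X_t)\cdot dX_t-\frac12\int_0^T|b(X_t)|^2dt\Big)
\]
is a probability density relative to Wiener measure (Appendix \ref{app:girs}). It defines the law $P^b$ of a weak solution of \eqref{eq:sde}.

Fix a constant $A\ge1$ and an orthonormal sequence $(\phi_k)$ in $L^2$, with closed span $\cH$. For $d=1$ the sequence is arbitrary. For $d\ge2$ we assume that
\begin{equation}\label{eq:basis}
\phi_k\text{ is a trigonometric polynomial of degree at most }Ak^{1/d},\qquad\|\phi_k\|_\infty\le A.
\end{equation}
This covers the Fourier bases, ordered by frequency, of the space of all vector fields and of the space of gradient fields. We write $h_k=\langle h,\phi_k\rangle$, and $P_n$ for the projection onto $V_n=\mathrm{span}(\phi_1,\dots,\phi_n)$, with $V_\infty=\cH$. Smoothness is measured by
\[
H^\beta=\Big\{h\in\cH:\|h\|_{2,\beta}^2=\sum_k k^{2\beta/d}h_k^2<\infty\Big\}.
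\]
The true drift $b_0$ always belongs to $\cH\cap L^r$. For $b_0\in H^\beta$, membership of $L^r$ for some admissible $r$ is automatic if $d\le2$ or $\beta>d/2-1$, by Sobolev embedding.

For a summable sequence $\lambda_1\ge\lambda_2\ge\dots\ge0$, let $\Pi_\lambda$ be the law of $\sum\sqrt{\lambda_k}Z_k\phi_k$. It is concentrated on $L^r$, since for $d\ge2$ its pointwise variance is bounded. For $\delta\ge0$ let $\cS_\delta$ be the set of such sequences with
\begin{equation}\label{eq:S}
\lambda_k\le A(j/k)^{1+\delta}\lambda_j\qquad\text{for all }j\le k.
\end{equation}
Our priors are the mixtures
\[
\Pi=\int\Pi_\lambda\,\mu(d\lambda),
\]
where the hyperprior $\mu$ is a probability measure on $\cS_0$ that may depend on $T$. The posterior $\Pi(db\given X^T)\propto p_b(X^T)\Pi(db)$ is well defined, see Section \ref{sec:cond}.

The prior \eqref{eq:power} has $\lambda_k=L^2k^{-1-2\alpha/d}$, which lies in $\cS_\delta$ for all $L>0$ and $\alpha\ge d\delta/2$. Periodic Mat\'ern spectra with such $\alpha$ also satisfy \eqref{eq:S}, for a suitable $A$. Truncation preserves \eqref{eq:S}, so randomly truncated series are included.

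\section{Main results}\label{sec:main}

The posterior \emph{contracts at the rate $\eps_T$} if, for some constant $K$,
\[
\Pi(b:\|b-b_0\|_2>K\eps_T\given X^T)\to0\quad\text{in }P^{b_0}\text{-probability}.
\]
Our upper bounds depend on $b_0$ only through the stated hypotheses and bounds on its norms. In particular they are uniform over balls of $H^\beta\cap L^r$.

\subsection{Arbitrary hyperpriors}

\begin{theorem}\label{thm:main}
Let $\eps_T\to0$ and $T\eps_T^2\to\infty$, and suppose that
\begin{equation}\label{eq:pm}
\Pi(b:\|b-b_0\|_2\le\eps_T)\ge e^{-T\eps_T^2}.
\end{equation}
Then the posterior contracts at the rate $\eps_T$ in each of the following cases.
\begin{enumerate}
\item[(a)] The hyperprior is any probability measure on $\cS_\delta$, with $\delta>0$ fixed.
\item[(b)] The prior is \eqref{eq:power} with $L$ fixed and any hyperprior for $\alpha$ on $(0,\infty)$, and $\eps_T\le T^{-c}$ for some $c>0$.
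\end{enumerate}
\end{theorem}

Combined with the prior mass bounds in \cite{WZ16}, this recovers the three rate theorems of that paper. The next two theorems show that no special hyperprior is needed.

\subsection{Prior on the scale}

\begin{theorem}\label{thm:scale}
In \eqref{eq:power} let $\alpha$ and $L$ be independent, with laws not depending on $T$. Suppose that $\alpha\ge\alpha_0$ almost surely for some $\alpha_0>0$, and that for constants $c,C>0$,
\begin{equation}\label{eq:L}
\PP(t\le L\le2t)\ge c(1+t)^{-C}e^{-C/t^2},\qquad t>0.
\end{equation}
If $b_0\in H^\beta\cap L^r$ with $\beta>0$ and $\PP(\alpha\ge\beta-d/2)>0$, then the posterior contracts at the rate $T^{-\beta/(d+2\beta)}$.
\end{theorem}

Condition \eqref{eq:L} holds for the conjugate gamma prior on the precision $\eta=L^{-2}$, and for a half-Cauchy prior on $L$. With fixed $\alpha$ we obtain adaptation to $0<\beta\le\alpha+d/2$. If $\alpha$ has unbounded support we obtain adaptation to all $\beta>0$.

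\subsection{Prior on the regularity}

\begin{theorem}\label{thm:reg}
In \eqref{eq:power} let $L$ be fixed and let $\alpha$ have any fixed, continuous, positive density on $(0,\infty)$. For every $\beta>0$ and $b_0\in H^\beta\cap L^r$, the posterior contracts at the rate $T^{-\beta/(d+2\beta)}$.
\end{theorem}

Both \cite{WZ16} and \cite{GR} note that a lower bound had not been recorded for the periodic model. The usual argument gives one, see Appendix \ref{app:minimax}.

\begin{proposition}\label{prop:minimax}
For all $\beta,R>0$ there is a $c>0$ such that for large $T$ and every estimator $\hat b$,
\[
\sup_{\|b\|_{2,\beta}\vee\|b\|_r\le R}P^b\big(\|\hat b-b\|_2\ge cT^{-\beta/(d+2\beta)}\big)\ge\tfrac12 .
\]
\end{proposition}

\subsection{Unrestricted priors on both hyperparameters}

\begin{theorem}\label{thm:both}
Let $d=1$. In \eqref{eq:power} let $\alpha$ and $\eta=L^{-2}$ be independent, each with a fixed gamma distribution.
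\begin{enumerate}
\item[(i)] If $b_0\in H^\beta$ with $\beta>1/2$, the posterior contracts at the rate $T^{-\beta/(1+2\beta)}$.
\item[(ii)] There are $b_0\in H^{1/2}$, $T_j\to\infty$ and $K_j\to\infty$ such that
\[
\Pi(b:\|b-b_0\|_2\le K_jT_j^{-1/4}\given X^{T_j})\to0\quad\text{in }P^{b_0}\text{-probability}.
\]
\item[(iii)] There are $b_0\in\bigcap_{\beta<1/2}H^\beta$, $T_j\to\infty$ and $K_j\to\infty$ such that
\[
\Pi(b:\|b-b_0\|_2\le K_j\given X^{T_j})\to0\quad\text{in }P^{b_0}\text{-probability}.
\]
\end{enumerate}
\end{theorem}

This prior satisfies \eqref{eq:pm} at the minimax rate for every $\beta>0$. Hence Theorem \ref{thm:main}(a) is false for $\delta=0$. In (ii) and (iii) the data push $\alpha$ towards $0$. The conditional posterior means remain accurate, but the posterior puts a large total variance on frequencies that the data cannot resolve. By Theorem \ref{thm:scale}, any positive lower bound on $\alpha$ cures the problem. We have not extended Theorem \ref{thm:both} to $d\ge2$.

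\section{Auxiliary results}\label{sec:aux}

From now on $x=T\eps_T^2$, so that $x\to\infty$ and $x=o(T)$. ``With high probability'' means with $P^{b_0}$-probability tending to one. In this section constants, including those in $\lesssim$ and $\asymp$, depend only on $d,r,A,\delta$ and a bound for $\|b_0\|_r$. The drift $b_0$ may vary with $T$.

\subsection{Path estimates}

Under $P^{b_0}$ define
\[
Q(h,h')=\int_0^Th(X_t)\cdot h'(X_t)\,dt,\qquad M(h)=\int_0^Th(X_t)\cdot dB_t,
\]
and put $Q(h)=Q(h,h)$ and $M_k=M(\phi_k)$. The likelihood ratio
\[
R_b=p_b/p_{b_0}=\exp\big(M(b-b_0)-\tfrac12Q(b-b_0)\big)
\]
has mean one. For deterministic $h$ and $s,t>0$ we have the exponential martingale inequality
\begin{equation}\label{eq:expm}
P^{b_0}(M(h)>s,\ Q(h)\le t)\le e^{-s^2/(2t)}.
\end{equation}

Let $J=\infty$ if $d=1$ and $J=\lceil T^{1+1/(2d)}\rceil$ if $d\ge2$. Put $\omega_k=1\vee(k/J)$ and, given $\delta>0$, put $\kappa=\min(\delta/2,1/(8d))$. The next lemma replaces the local time when $d\ge2$. It is important that $J$ exceeds $T$ by a power of $T$.

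\begin{lemma}\label{lem:path}
With high probability, simultaneously,
\begin{align}
Q(h)&\gtrsim T\|h\|_2^2&&\text{for all }h\in V_J,\label{E1}\\
Q(h)&\lesssim T\sum_k\omega_k^{1-2\kappa}h_k^2&&\text{for all finite sums }h=\sum h_k\phi_k,\label{E2}\\
\sum_{k\le n}M_k^2&\lesssim T(n+x)\omega_n^\kappa&&\text{for all }n\ge1.\label{E3}
\end{align}
Moreover, let $f=f_T\ge0$ be deterministic, with $T\|f\|_1\lesssim x$ and, if $d\ge2$, $\|f\|_{r/2}=o(x)$. Then $\int_0^Tf(X_t)\,dt\lesssim x$ with high probability.
\end{lemma}

For $d=1$ let $\ell_T$ be the periodic local time, so that $Q(h)=\int_0^1h^2\ell_T$.

\begin{lemma}\label{lem:lt}
Let $d=1$. Then $\EE\|\ell_T\|_\infty\lesssim T$ for $T\ge1$, and with high probability $\ell_T\asymp T$ uniformly on $\TT$. For every $\zeta>0$ there is a $\rho>0$ such that $\|\ell_T/T-1\|_\infty\le\zeta$ with high probability, uniformly over $\|b_0\|_2\le\rho$.
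\end{lemma}

Both lemmas are proved in the appendix.

\subsection{The conditional posterior}\label{sec:cond}

The reproducing kernel Hilbert space $\HH_\lambda$ of $\Pi_\lambda$ has norm $\|h\|_\lambda^2=\sum h_k^2/\lambda_k$, where $h_k=0$ if $\lambda_k=0$. Inequality \eqref{E2} extends to $\HH_\lambda$, by uniform convergence of the series if $d\ge2$ and by boundedness of $\ell_T$ if $d=1$.

We have $\EE M_k^2=\EE Q(\phi_k)\lesssim T$. So almost surely, for $\mu$-almost all $\lambda$, the functional $M(h)=\sum h_kM_k$ is continuous on $\HH_\lambda$ and the matrix $G_\lambda=(\sqrt{\lambda_j\lambda_k}\,Q(\phi_j,\phi_k))_{j,k}$ has finite trace. Also $\int\EE Q(b-P_nb)\,\Pi_\lambda(db)\to0$. Hence $\log R_b$ is the limit in probability of the quadratic polynomials $\log R_{P_nb}$ in the $Z_k$, which gives a jointly measurable version. The denominator $\int R_b\,d\Pi$ is positive and has mean one, so the posterior is well defined.

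Put $\cE(h,h')=Q(h,h')+\langle h,h'\rangle_\lambda$ and $\cE(h)=\cE(h,h)$. Define $u,v\in\HH_\lambda$ by
\[
\cE(u,h)=M(h),\qquad\cE(v,h)=Q(b_0,h),\qquad h\in\HH_\lambda,
\]
and put
\[
\Delta=Q(v-b_0)+\|v\|_\lambda^2=Q(b_0)-\cE(v).
\]
Completing the square shows that the posterior given $\lambda$ is Gaussian. Its mean is $\hat b_\lambda=u+v$, and its covariance $\Sigma_\lambda$ is the inverse of the form $\cE$. It also gives
\begin{align}
m_0(\lambda)&:=\int R_{b_0+h}\,\Pi_\lambda(dh)=\det(I+G_\lambda)^{-1/2}e^{\cE(u)/2},\notag\\
m(\lambda)&:=\int R_b\,\Pi_\lambda(db)=m_0(\lambda)\exp\big(M(v)-M(b_0)-\Delta/2\big).\label{eq:m}
\end{align}
Note that $\EE m_0(\lambda)=1$.

\subsection{Small ball probabilities}

Put $w_k=T\lambda_k/(1+T\lambda_k)$, $W_\lambda=\diag(w_k)$ and $N(\lambda)=\#\{k:T\lambda_k>1\}$. Define
\begin{align*}
D(\lambda)&=\sum_k\frac{Tb_{0,k}^2}{1+T\lambda_k}=\min_{h\in\HH_\lambda}\big(T\|h-b_0\|_2^2+\|h\|_\lambda^2\big),\\
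\Psi(\lambda)&=D(\lambda)+\sum_k\log(1+T\lambda_k).
\end{align*}

\begin{lemma}\label{lem:sb}
Let $x$ be large. If \eqref{eq:pm} holds, then $\mu(\Psi\le4x)\ge e^{-2x}$. If $\mu(\Psi\le x/4)\ge e^{-x/4}$, then \eqref{eq:pm} holds.
\end{lemma}

\begin{proof}
Gaussian integration gives $\int e^{-T\|b-b_0\|_2^2/2}\,\Pi(db)=\int e^{-\Psi/2}\,d\mu$. Under either hypothesis this number is at least $e^{-3x/2}$ or $e^{-3x/8}$, respectively. It is at most $\mu(\Psi\le4x)+e^{-2x}$, and at most $\Pi(\|b-b_0\|_2\le\eps_T)+e^{-x/2}$.
\end{proof}

\subsection{General result for the posterior of the hyperparameter}

\begin{proposition}\label{prop:gen}
Suppose that \eqref{eq:pm} holds and that $\mu$ is concentrated on $\cS_\delta\cup\{\lambda\in\cS_0:N(\lambda)<J\}$, where $\delta>0$. (For $d=1$ this is all of $\cS_0$.) Then there is a constant $K$ such that $\int R_b\,d\Pi\ge e^{-Kx}$ with high probability, and such that the posterior mass of the $\lambda$ satisfying
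\begin{equation}\label{eq:good}
N(\lambda)+D(\lambda)\le Kx,\qquad\|\hat b_\lambda-b_0\|_2\le K\eps_T,\qquad K^{-1}W_\lambda\le T\Sigma_\lambda\le KW_\lambda
\end{equation}
tends to one in probability.
\end{proposition}

\begin{proof}
We write $N=N(\lambda)$ and work on the event \eqref{E1}--\eqref{E3}.

\medskip\noindent\emph{Step 1: the denominator.}
If $\Psi(\lambda)\le4x$, then
\[
N\le6x,\qquad\tr W_\lambda\le4x,\qquad T\|b_0-P_Nb_0\|_2^2+\|P_Nb_0\|_\lambda^2\le2D(\lambda)\le8x.
\]
The Gaussian law with mean $P_Nb_0$ and covariance $W_\lambda/T$ has Kullback--Leibler divergence
\[
\tfrac12\sum_k\big(\log(1+T\lambda_k)-w_k\big)+\tfrac12\|P_Nb_0\|_\lambda^2\le\Psi(\lambda)
\]
relative to $\Pi_\lambda$. Let $\tilde\Pi$ be the mixture of these laws over $\mu(\cdot\given\Psi\le4x)$, and let $\bar b$ be its mean. By Lemma \ref{lem:sb}, the divergence of $\tilde\Pi$ relative to $\Pi$ is at most $6x$. With $f=\int|b-b_0|^2\,\tilde\Pi(db)$, Jensen's inequality and the stochastic Fubini theorem give
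\[
\log\int R_b\,d\Pi\ge-6x+M(\bar b-b_0)-\frac12\int_0^Tf(X_t)\,dt .
\]
Here $T\|f\|_1\le12x$. If $d\ge2$, then $\|P_nb_0\|_\infty\lesssim\sqrt n$ by \eqref{eq:basis}, so $\|P_nb_0\|_r^2\lesssim n^{1-2/r}$ by interpolation. Thus $\|f\|_{r/2}\lesssim x^{1-2/r}=o(x)$. By Lemma \ref{lem:path},
\[
Q(\bar b-b_0)\le\int_0^Tf(X_t)\,dt\lesssim x
\]
with high probability. Together with \eqref{eq:expm}, this shows that $\int R_b\,d\Pi\ge e^{-K_0x}$ with high probability, for a constant $K_0$.

Put $n_0=\lceil6x\rceil$ and $h_0=P_{n_0}b_0$. The same argument shows that with high probability
\begin{equation}\label{eq:h0}
T\|b_0-h_0\|_2^2+Q(b_0-h_0)+|M(b_0-h_0)|\lesssim x,
\end{equation}
and hence $Q(b_0)\lesssim T$ by \eqref{E2}. We add these events to the one on which we work.

We shall twice use the following observation. Let $C_\lambda$ be nonrandom sets with $\Pi_\lambda(C_\lambda)\le e^{-(K_0+1)x}$. Then
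\begin{equation}\label{eq:discard}
\text{the posterior mass of }\{\lambda:\Pi_\lambda(C_\lambda\given X^T)\ge\tfrac12\}\text{ tends to zero.}
\end{equation}
Indeed, this mass is at most $2e^{K_0x}\int\!\int_{C_\lambda}R_b\,\Pi_\lambda(db)\,\mu(d\lambda)$, which has mean at most $2e^{-x}$.

\medskip\noindent\emph{Step 2: estimates for $N<J$.}
For $k>J$ we have $T\lambda_k\omega_k\le A$ by \eqref{eq:S}. So for $h\in\HH_\lambda$, by \eqref{E2},
\begin{equation}\label{eq:tail}
T\|h-P_Jh\|_2^2+Q(h-P_Jh)\lesssim\|h\|_\lambda^2.
\end{equation}
Since $Q\asymp T\|\cdot\|_2^2$ on $V_J$, it follows that
\begin{equation}\label{eq:form}
\cE(h)\asymp T\|h\|_2^2+\|h\|_\lambda^2 .
\end{equation}
This proves the bounds for $\Sigma_\lambda$ in \eqref{eq:good}. Applying \eqref{E1} to $P_Jv-h_0$ and using \eqref{eq:h0} and \eqref{eq:tail}, we also get
\begin{equation}\label{eq:v}
T\|v-b_0\|_2^2\lesssim\Delta+x,\qquad\text{and hence}\quad D(\lambda)\lesssim\Delta+x.
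\end{equation}

Let $n=N\vee n_0$, which is less than $J$, and put $g=\sum_{k>n}\lambda_kM_k\phi_k$. Then $\langle g,h\rangle_\lambda=M(h-P_nh)$ on $\HH_\lambda$. We have $T\lambda_k\le2An/k$ for $k>n$, and $\omega_{2^in}\le2^i$. Summing over the blocks $2^in<k\le2^{i+1}n$ and using \eqref{E2} and \eqref{E3},
\[
T\|g\|_2^2+Q(g)\lesssim T\sum_{k>n}\omega_k^{1-2\kappa}\lambda_k^2M_k^2\lesssim n\sum_{i\ge0}2^{-i\kappa}\lesssim n .
\]
By \eqref{E3} and \eqref{eq:form} it follows that
\[
\cE(u-g,h)=M(P_nh)-Q(g,h)\lesssim\sqrt{n\,\cE(h)}.
\]
Taking $h=u-g$ gives $\cE(u-g)\lesssim n$, so $T\|u\|_2^2\lesssim n$ and
\begin{equation}\label{eq:mean}
T\|\hat b_\lambda-b_0\|_2^2\lesssim\Delta+n.
\end{equation}
The definition of $v$ gives $M(v-P_nv)=\langle v,g\rangle_\lambda=Q(b_0-v,g)$. Therefore
\begin{align*}
M(v)-M(b_0)&=M(P_n(v-h_0))+Q(b_0-v,g)-M(b_0-h_0)\\
&\lesssim\sqrt{n(\Delta+x)}+x .
\end{align*}
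By \eqref{eq:m} there is thus a constant $C_1$ with
\begin{equation}\label{eq:mm}
m(\lambda)\le m_0(\lambda)\,e^{C_1n-\Delta/4}.
\end{equation}

\medskip\noindent\emph{Step 3: discarding large $\Delta$ and large $N<J$.}
By \eqref{eq:mm}, the $\lambda$ with $N<J$ and $\Delta>4C_1n+4(K_0+1)x$ have posterior mass at most $e^{-x}\int m_0\,d\mu$. This has mean $e^{-x}$. So we may assume that $\Delta\lesssim n$.

Suppose in addition that $N>K_1x$, where $K_1\ge7$, so that $n=N$. By \eqref{eq:mean}, the bound $T\Sigma_\lambda\lesssim I$ and Markov's inequality, the set
\[
C_\lambda=\{b:T\|P_N(b-b_0)\|_2^2\le C_2N\}
\]
has conditional posterior mass at least $1/2$, for a constant $C_2$ independent of $K_1$. For $k\le N$ we have $T\lambda_k\ge N/(Ak)$ by \eqref{eq:S}. For small fixed $t>0$ and large $N$, Chernoff's bound gives
\[
\log\Pi_\lambda(C_\lambda)\le tC_2N-\frac12\sum_{k\le N}\log\Big(1+\frac{2tN}{Ak}\Big)
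\le tN\Big(C_2-\frac1{2A}\log\frac A{4t}\Big).
\]
In the last step we kept the terms with $k\ge2tN/A$ and used $\log(1+y)\ge y/2$ on $[0,1]$. Choose $t$ so that the last bracket is at most $-1$, and then $K_1\ge(K_0+1)/t$. By \eqref{eq:discard} these $\lambda$ are negligible.

The remaining $\lambda$ with $N<J$ have $N+\Delta\lesssim x$. They satisfy \eqref{eq:good} by \eqref{eq:v} and \eqref{eq:mean}.

\medskip\noindent\emph{Step 4: discarding $N\ge J$.}
Now $d\ge2$, $\lambda\in\cS_\delta$ and $s:=T\lambda_J>1$. In place of \eqref{eq:tail} we have $Q(h-P_Jh)\lesssim s\|h\|_\lambda^2$, so $T\|P_Jh\|_2^2\lesssim s\,\cE(h)$ by \eqref{E1}. Since $\kappa<\delta$, dyadic summation of \eqref{E3} gives $\sum_{k>J}\lambda_kM_k^2\lesssim Js$. Splitting $h$ at $J$, we find
\[
M(h)^2\lesssim JT\|P_Jh\|_2^2+Js\|h\|_\lambda^2\lesssim Js\,\cE(h).
\]
Hence $\cE(u)\lesssim Js$. Also $\cE(v)\le Q(b_0)\lesssim T\le Js$. The conditional posterior mean of $Q(b)$ is therefore
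\begin{equation}\label{eq:Qb}
Q(u+v)+\tr\big(G_\lambda(I+G_\lambda)^{-1}\big)\lesssim Js+J+\sum_{k>J}\lambda_kQ(\phi_k)\lesssim Js .
\end{equation}

We show that this forces $b$ into a set of small prior mass. By \eqref{eq:basis} and Bernstein's inequality for trigonometric polynomials, the supremum of $|(P_{2n}-P_n)b|$ is at most twice its maximum over a grid of $O(n)$ points. Its mean under $\Pi_\lambda$ is thus $O(\sqrt{n\lambda_n\log n})$. Summing over $n=2^iJ$ and using \eqref{eq:S},
\[
\int\|b-P_Jb\|_\infty\,\Pi_\lambda(db)\le C_3\sqrt{J\lambda_J\log J}.
\]
Let $U_\lambda$ be the set of $b$ that admit a decomposition
\[
b-P_Jb=f+h,\qquad\|f\|_\infty\le2C_3\sqrt{J\lambda_J\log J},\quad P_Jh=0,\quad\|h\|_\lambda^2\le2J.
\]
Borell's inequality \cite[Theorem 5.1]{VZ} implies that a set of Gaussian measure at least $1/2$, enlarged by the ball of radius $t$ in the reproducing kernel Hilbert space, has measure at least $1-e^{-t^2/2}$. So $\Pi_\lambda(U_\lambda^c)\le e^{-J}$.

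On $U_\lambda$ we have $Q(b-P_Jb)\lesssim Js\log J$, and so $T\|P_Jb\|_2^2\lesssim Q(b)+Js\log J$ by \eqref{E1}. By \eqref{eq:Qb}, for a large constant $C_4$ the set
\[
C_\lambda=U_\lambda^c\cup\{b:\|P_Jb\|_2^2\le C_4J\lambda_J\log J\}
\]
has conditional posterior mass at least $1/2$. With $n=\lceil T\rceil$, condition \eqref{eq:S} gives
\[
\Pi_\lambda(C_\lambda)\le e^{-J}+\PP\big(\chi_n^2\le n\cdot AC_4(n/J)^\delta\log J\big)\le2e^{-T}
\]
for large $T$, because $(n/J)^\delta\log J\to0$. Since $x=o(T)$, \eqref{eq:discard} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:p1}

Let $\lambda\in\cS_\delta$ satisfy \eqref{eq:good}. Then
\[
\tr W_\lambda\le N+A\sum_{k>N}\Big(\frac{N+1}k\Big)^{1+\delta}\lesssim x.
\]
Under the conditional posterior, $T\|b-\hat b_\lambda\|_2^2$ has mean $\tr(T\Sigma_\lambda)\lesssim x$ and variance $2\tr((T\Sigma_\lambda)^2)\lesssim x$. By Chebyshev's inequality and \eqref{eq:good}, we have $\|b-b_0\|_2\lesssim\eps_T$ outside a set of conditional posterior mass $O(1/x)$. With Proposition \ref{prop:gen} this proves (a).

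For the prior \eqref{eq:power} we use from now on the notation
\[
p=1+2\alpha/d,\qquad\nu=(TL^2)^{1/p},
\]
so that $T\lambda_k=(\nu/k)^p$ and $N\le\nu\le N+1$. In case (b), $N<J$ for all $\alpha>0$ once $T$ is large, so Proposition \ref{prop:gen} applies. If \eqref{eq:good} holds, then $(TL^2)^{1/p}\le KT^{1-2c}+1$. This forces $p\ge1+\delta'$ for a constant $\delta'>0$. Thus $\lambda\in\cS_{\delta'}$, and the first paragraph applies. \qed

\section{Proofs of Theorems \ref{thm:scale} and \ref{thm:reg}}\label{sec:p2}

Put $n=T^{d/(d+2\beta)}$. If $p\ge2\beta/d$, that is $\alpha\ge\beta-d/2$, then $(1+t^p)^{-1}\le t^{-2\beta/d}$ for all $t>0$. Hence
\[
\Psi(\lambda)\le T\nu^{-2\beta/d}\|b_0\|_{2,\beta}^2+\nu\int_0^\infty\log(1+t^{-p})\,dt.
\]
This is $O(n)$ if $\nu\asymp n$ and $\alpha$ stays in a compact subset of $(0,\infty)$. By Lemma \ref{lem:sb} and Theorem \ref{thm:main}, it suffices to show that such hyperparameters have prior mass at least $e^{-Cn}$.

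For Theorem \ref{thm:scale}, fix a compact set of values $\alpha\ge\beta-d/2$ with positive probability. Given such an $\alpha$, put $t=T^{(\alpha-\beta)/(d+2\beta)}$. If $L\in[t,2t]$ then $\nu\in[n,4n]$. Since $t^{-2}\le n$ and $t$ is bounded by a power of $T$, \eqref{eq:L} gives the required mass.

For Theorem \ref{thm:reg}, we have $\nu\asymp n$ when $\beta\le\alpha\le\beta+1/\log T$. This interval has mass of order $1/\log T$. \qed

\section{Proof of Theorem \ref{thm:both}}\label{sec:p3}

\subsection{Smooth drifts}

The computation in Section \ref{sec:p2} gives \eqref{eq:pm} with $x\asymp T^{1/(1+2\beta)}$, for every $\beta>0$. Let $K$ be as in Proposition \ref{prop:gen}. For large $C$ the set $\{\eta>Cx\}$ has prior mass at most $e^{-(K+1)x}$, so its posterior mass tends to zero. Outside this set, \eqref{eq:good} gives
\[
(Kx+1)^p\ge\nu^p=T/\eta\gtrsim x^{2\beta}.
\]
If $\beta>1/2$, this implies $p\ge\beta+1/2>1$ for large $T$. The first paragraph of Section \ref{sec:p1} now proves (i).

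\subsection{The effect of one high frequency}

\begin{lemma}\label{lem:bump}
There are $\rho,c_*>0$ with the following property. Let $f$ be a finite linear combination of the $\phi_k$ with $\|f\|_2<\rho$. Let $T=T_n$ and $\tau=\tau_n\in(0,1/4]$ satisfy, as $n\to\infty$,
\[
n=o(T),\qquad T=O(n^2),\qquad n\tau\to\infty,\qquad Tn^{-2-\tau}\log n\to0 .
\]
Put $a=\sqrt{5n/4}$ and $b_0=f+aT^{-1/2}\phi_n$. Then, in $P^{b_0}$-probability,
\[
\sup_{b'\in\cH}\Pi\big(b:\|b-b'\|_2\le c_*\sqrt{n/(T\tau)}\given X^T\big)\to0 .
\]
\end{lemma}

\begin{proof}
Constants without a subscript $f$ do not depend on $f$, the sequences $T_n,\tau_n$, or the number $\zeta\in(0,1/2)$ to be chosen below. Terms $o(\cdot)$ may depend on all of these. We take $\rho\le1$ corresponding to $\zeta$ in Lemma \ref{lem:lt}.

Parametrise the prior by $p=1+2\alpha$ and $s=T\lambda_n$. Then
\[
s_k:=T\lambda_k=s(n/k)^p,\qquad\nu=ns^{1/p},\qquad\eta=T/(sn^p).
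\]
Put $\cR=(1,2]\times[1/200,1/2]$ and $\cR_\tau=\cR\cap\{p\ge1+\tau\}$. We show that the posterior of $(p,s)$ concentrates on $\cR\cap\{p\le1+2\tau\}$.

\medskip\noindent\emph{Step 1: localisation.}
If $p\in[3,5]$ and $\nu\in[n,2n]$, then $D(\lambda)\le a^2+C_fTn^{-3}$, so $\Psi\lesssim n$ for large $n$. These hyperparameters have prior mass $n^{-O(1)}$. So Proposition \ref{prop:gen} applies with $x\asymp n$. Since $n=o(T)$, the bound $D(\lambda)\lesssim n$ implies $1/\lambda_k\le C_fn$ whenever $f_k\ne0$. The posterior therefore concentrates on
\[
\cG=\{\nu\le Cn,\ \text{ and }1/\lambda_k\le C_fn\text{ whenever }f_k\ne0\},
\]
where $C\ge1$. On $\cR_\tau$ we have $\eta\log n=o(n)$, so $\cR_\tau\subset\cG$ for large $n$.

\medskip\noindent\emph{Step 2: the noise.}
Put $\xi_k=M_k/\sqrt T$ and $E=(Q(\phi_j,\phi_k)/T)_{j,k}-I$, and let
\[
U_m=\sum_{k\le m}(\xi_k^2-1-E_{kk}).
\]
We claim that with high probability
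\begin{equation}\label{eq:noise}
\|E\|\le\zeta,\qquad|\xi_n|\le n^{1/4},\qquad|U_m|\le(m+n)^{3/4}\text{ for all }m,
\end{equation}
where $\|E\|$ is the operator norm on $\ell^2$. The first two bounds follow from Lemma \ref{lem:lt}. For the third put $K_m(y,y')=\sum_{k\le m}\phi_k(y)\phi_k(y')$ and $H_t(y)=\int_0^tK_m(y,X_{t'})\,dB_{t'}$. By It\^o's formula,
\[
U_m=\frac2T\int_0^TH_t(X_t)\,dB_t.
\]
Stop all processes when $\|\ell_t\|_\infty$ reaches $2T$, which with high probability does not happen before time $T$. The stopped $H(y)$ has quadratic variation at most $2TK_m(y,y)$. The stopped $U_m$ has quadratic variation at most $(8/T)\int\sup_tH_t(y)^2dy$. Since $\int K_m(y,y)\,dy=m$, the Burkholder--Davis--Gundy and Minkowski inequalities bound the eighth moment of the stopped $U_m$ by $Cm^4$. The claim follows because $\sum_mm^4(m+n)^{-6}\to0$. We work on the event \eqref{eq:noise}, on which also $\sum_{k\le m}\xi_k^2\lesssim m+n$.

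\medskip\noindent\emph{Step 3: expansion of the marginal likelihood.}
Write $W=W_\lambda$, let $e_n$ be the $n$th unit vector, and put
\[
z_k=f_k/(\lambda_k\sqrt T),\qquad y'=aEe_n-z,\qquad y=\xi+ae_n+y'.
\]
Shift $b$ by $f$ using the Cameron--Martin formula and complete the square. This shows that $m(\lambda)$ equals $e^{-F/2}$ times a factor not depending on $\lambda$, where
\[
F=\sum_k\log(1+s_k)+\log\det(I+WE)+\|f\|_\lambda^2-\langle y,(I+WE)^{-1}Wy\rangle .
\]
The last term is well defined because $W^{1/2}y\in\ell^2$. With $\psi(t)=\log(1+t)-t/(1+t)$ we can rewrite this as
\begin{equation}\label{eq:F}
F=\sum_k\psi(s_k)-a^2w_n+\|f\|_\lambda^2+F_1+F_2+F_3+F_4,
\end{equation}
where
\begin{align*}
F_1&=\log\det(I+WE)-\tr(WE),\\
F_2&=-\sum_kw_k(\xi_k^2-1-E_{kk})=-\sum_k(w_k-w_{k+1})U_k,\\
F_3&=-2aw_n\xi_n-2\langle y',W(\xi+ae_n)\rangle-\langle y',Wy'\rangle,\\
F_4&=\langle Wy,E(I+WE)^{-1}Wy\rangle .
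\end{align*}
A dot will denote the derivative in $p$ at fixed $s$. We claim that, uniformly,
\begin{equation}\label{eq:rem}
\sum_i|F_i|\le(C\zeta+o(1))n\ \text{ on }\cG,\qquad\sum_i|\dot F_i|\le(C\zeta+o(1))n\ \text{ on }\cR_\tau .
\end{equation}

On $\cG$ the sequence $w_k$ is decreasing and $w_k\le1\wedge(Cn/k)$. So $\tr W^2+\|W\xi\|^2\lesssim n$. Also $\|z\|^2\le C_fn^2/T=o(n)$, so $\|y'\|\le(2\zeta+o(1))\sqrt n$ and $\|Wy\|\lesssim\sqrt n$. These bounds handle $F_3$ and $F_4$. The power series of the logarithm gives $|F_1|\le\zeta^2\tr W^2$. Finally, by summation by parts,
\[
|F_2|\le\sum_k(w_k-w_{k+1})(k+n)^{3/4}\lesssim n^{3/4}+\sum_kw_k(k+n)^{-1/4}\lesssim n^{3/4}.
\]

On $\cR_\tau$ we have $\dot w_k=w_k(1-w_k)\log(n/k)$ and $w_k(1-w_k)\lesssim\min(k/n,n/k)$. Differentiating this expression in $k$ as well, we get
\[
|\dot w_k|+k|\dot w_k-\dot w_{k+1}|\lesssim\min(k/n,n/k)^{7/8}.
\]
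Hence $\|\dot W\|\lesssim1$, $\tr\dot W^2+\|\dot W\xi\|^2\lesssim n$ and $|\dot F_2|\lesssim n^{3/4}$. Moreover $\|\dot z\|\le C_f\eta T^{-1/2}\log n=o(\sqrt n)$. The product rule now gives the bounds for $\dot F_3$ and $\dot F_4$. Lastly,
\[
|\dot F_1|=\big|\tr\big((I+WE)^{-1}WE\dot WE\big)\big|\le2\zeta^2(\tr W^2\tr\dot W^2)^{1/2}\lesssim\zeta^2n.
\]
This proves \eqref{eq:rem}.

\medskip\noindent\emph{Step 4: concentration on $\cR$.}
By the standard beta integrals,
\[
\gamma(p):=\int_0^\infty\psi(t^{-p})\,dt=\frac{\pi(1-1/p)}{\sin(\pi(1-1/p))}.
\]
So $\gamma$ is increasing, $\gamma(1+)=1$, $\gamma(2)=\pi/2$ and $\gamma(p)\ge1\vee(p-1)$. Define
\[
\Phi(p,s)=\gamma(p)s^{1/p}-\frac54\,\frac s{1+s}.
\]
Outside $\cR$ we have $\Phi\ge-1/160$. This is clear for $s<1/200$. For $p\ge2$ we have $\gamma(p)s^{1/p}\ge\frac\pi2(s\wedge1)$, so $\Phi\ge0$. For $p\le2$ and $s>1/2$ we have $\gamma(p)s^{1/p}\ge s\wedge\sqrt s$, so again $\Phi\ge0$. On the other hand $\Phi(1+,1/8)=-1/72$. So $\Phi\le-1/80$ on a fixed compact rectangle $\cR'\subset\cR$ of positive area.

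Since $\psi$ is increasing, for $\nu\ge2$,
\[
\nu\gamma(p)-Cp\log\nu\le\sum_k\psi(s_k)\le\nu\gamma(p).
\]
If $\nu\ge\sqrt n$, the left side is $(1-o(1))\nu\gamma(p)$ uniformly in $p$. If $\nu<\sqrt n$, then $a^2w_n=o(n)$. In both cases \eqref{eq:F} and \eqref{eq:rem} give
\[
F\ge-(1/160+C\zeta+o(1))\,n\qquad\text{on }\cG\setminus\cR .
\]
On $\cR'$ we have $n^{-2}\le\eta=o(n)$. So $\cR'$ is contained in $\cG$ and has prior mass $e^{-o(n)}$. On it $\|f\|_\lambda^2=o(n)$, and hence
\[
F\le-(1/80-C\zeta-o(1))\,n\qquad\text{on }\cR'.
\]
For small $\zeta$, the posterior mass of $\cG\setminus\cR$ therefore tends to zero.

\medskip\noindent\emph{Step 5: concentration near $p=1$.}
On $\cR$ we have
\[
\partial_p\Phi\ge p^{-2}s^{1/p}\log(1/s)\ge(\log2)/800.
\]
Furthermore $n^{-1}\partial_p\sum\psi(s_k)=n^{-1}\sum w_k^2\log(n/k)$ is a Riemann sum for
\[
\int_0^\infty\Big(\frac s{s+t^p}\Big)^2\log\frac1t\,dt=\partial_p\Phi.
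\]
It converges uniformly on $\cR$, since the integrands are locally equicontinuous and bounded by $(1\wedge t^{-2})|\log t|$. The term $a^2w_n$ does not depend on $p$, and $|\partial_p\|f\|_\lambda^2|\le C_f\eta\log n=o(n)$ on $\cR_\tau$.

The prior density of $(p,s)$ is proportional to $(p-1)^{a_1-1}e^{-c_1p}\eta^{a_2}e^{-c_2\eta}/s$, for positive constants $a_i,c_i$. On $\cR_\tau$ its logarithmic derivative in $p$ is $O(1/\tau+(1+\eta)\log n)=o(n)$. By \eqref{eq:rem} we can now fix $\zeta$ so small that, for large $n$, the posterior density $q$ of $(p,s)$ satisfies $\partial_p\log q\le-cn$ on $\cR_\tau$. Consequently
\[
q(p,s)\le e^{-cn\tau}q(p-\tau,s)\qquad\text{on }\cR\cap\{p\ge1+2\tau\},
\]
and this set has posterior mass at most $e^{-cn\tau}\to0$.

\medskip\noindent\emph{Step 6: the posterior spread.}
On $\cR\cap\{p\le1+2\tau\}$ we have
\[
\tr W\ge\frac s2\sum_{k>n}(n/k)^p\gtrsim n/\tau,
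\]
and $T\Sigma_\lambda\asymp W$. Under the conditional posterior, $T\|b-\hat b_\lambda\|_2^2$ thus has mean at least $cn/\tau$ and variance at most a constant times its mean. By Chebyshev's inequality, for small $c_*$ the ball of radius $c_*\sqrt{n/(T\tau)}$ around $\hat b_\lambda$ has conditional posterior mass $O(\tau/n)$. By Anderson's inequality no ball of the same radius has larger mass.
\end{proof}

\subsection{Construction of the drifts}

Let $f^{(0)}=0$ and $f^{(j)}=f^{(j-1)}+\sqrt{5n_j/(4T_j)}\,\phi_{n_j}$. At stage $j$ we apply Lemma \ref{lem:bump} with $f=f^{(j-1)}$ and
\begin{align*}
T&=2^jn^2,&\tau&=4^{-j}&&\text{for (ii)},\\
T&=n^2/\log^3n,&\tau&=(\log n)/n&&\text{for (iii)}.
\end{align*}
The radius in the lemma is then $c_*2^{3j/4}T^{-1/4}$ and $c_*\log n$, respectively. Take $n_j>n_{j-1}\vee2^j$ so large that $\|f^{(j)}\|_2<\rho$ and that, with $P^{f^{(j)}}$-probability at least $1-1/j$, all balls of this radius have posterior mass at most $1/j$ at time $T_j$.

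Since $n/T\to0$ at each stage, we may also arrange that $f^{(j)}$ converges to a limit $b_0$ with $T_j\|b_0-f^{(j)}\|_2^2\to0$. By Lemma \ref{lem:lt}, the divergence $\frac12\EE Q(b_0-f^{(j)})$ between the laws of $X^{T_j}$ under $b_0$ and $f^{(j)}$ then tends to zero. By Pinsker's inequality, the statement about balls also holds with $P^{b_0}$-probability tending to one.

In case (ii) we have $\|b_0\|_{2,1/2}^2=\frac54\sum2^{-j}<\infty$. In case (iii) we have $\|b_0\|_{2,\beta}^2=\frac54\sum n_j^{2\beta-1}\log^3n_j<\infty$ for every $\beta<1/2$. \qed

\appendix
\section{Appendix}

\subsection{The laws $P^b$ and their transition densities}\label{app:girs}

Let $q_t$ be the heat kernel on $\TT^d$. For $t\le1$ and $1\le a\le\infty$,
\[
\|q_t\|_a+\sqrt t\,\|\nabla q_t\|_a\lesssim t^{-(d/2)(1-1/a)}.
\]
So for Brownian motion started anywhere, $\EE\int_0^t|b(B_s)|^2ds\lesssim t^{1-d/r}\|b\|_r^2$ for $t\le1$. By Khasminskii's lemma and the Markov property, $\int_0^t|b(B_s)|^2ds$ has all exponential moments for every $t$. Hence the Girsanov exponential is a martingale and defines a Markov weak solution. On a fixed time interval its positive and negative moments are bounded in terms of $\|b\|_r$, and tend to one as $\|b\|_r\to0$.

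Write $\EE_y$ for expectation when this solution starts at $y$. H\"older's inequality gives, for each $a>1$,
\begin{equation}\label{eq:hold}
\EE_y|f(X_t)|\le C_a\,t^{-d/(2a)}\|f\|_a,\qquad t\le1.
\end{equation}
By Cauchy--Schwarz, events $S$ on a fixed time interval satisfy
\begin{equation}\label{eq:low}
P^b(S)\ge c\,P^0(S)^2.
\end{equation}

For $d\ge2$ we also need the bounds
\begin{equation}\label{eq:dens}
\EE_yf(X_t)\asymp\|f\|_1,\qquad f\ge0,\ t\ge1.
\end{equation}
These are of Aronson's type \cite{Ar}, and we include a short proof. For smooth $f$ and $t\le1$, It\^o's formula gives
\[
\EE_yf(X_t)-q_t*f(y)=\int_0^t\EE_y\big[(b\cdot\nabla q_{t-s}*f)(X_s)\big]\,ds .
\]
By \eqref{eq:hold} and the H\"older and Young inequalities, for $1<a\le r$ the integrand is bounded by a multiple of
\[
s^{-d/(2a)}(t-s)^{-1/2-(d/2)(1-1/a+1/r)}\|f\|_1.
\]
Take $a=r$ for $s\le t/2$ and $a$ close to $1$ for $s>t/2$. As $r>d$, both integrals converge. So the transition density differs from $q_t$ by at most $Ct^{-d/2+(1-d/r)/2}$. This gives the upper bound at $t=1$. For a small $t_0$, it also shows that the density at time $t_0$ is at least $1$ within distance $\sqrt{t_0}$ of the starting point. By \eqref{eq:low}, $X_{1-t_0}$ falls in any given ball of that radius with probability bounded below. This gives the lower bound at $t=1$. The Markov property extends both bounds to $t\ge1$.

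\subsection{Proof of Lemma \ref{lem:lt}}

For Brownian motion, $\|\ell_t/t-1\|_\infty\to0$ almost surely \cite[Theorem 4.1]{PSZ}. The variable $\|\ell_1\|_\infty$ is at most the maximal ordinary local time multiplied by one plus the range, so it has all moments \cite{BY}. By subadditivity, $\|\ell_t\|_\infty/t$ has bounded moments for $t\ge1$. We can therefore choose $t_0$ with $\EE\|\ell_{t_0}/t_0-1\|_\infty^2\le(\zeta/4)^2$ for Brownian motion.

Split time into blocks of length $t_0$, and let $\ell^{(i)}$ be the local time accumulated in block $i$. Under $P^{b_0}$, conditionally on the past, Appendix \ref{app:girs} gives three facts.
\begin{itemize}
\item The second moment of $\|\ell^{(i)}\|_\infty$ is bounded.
\item If $\zeta\le1$, then $\min\ell^{(i)}\ge t_0/2$ with probability bounded below.
\item If $\|b_0\|_2$ is so small that the Girsanov density on a block has second moment at most $4$, then $\|\ell^{(i)}/t_0-1\|_\infty$ has mean at most $\zeta/2$.
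\end{itemize}
Sum over the blocks and apply Chebyshev's inequality for martingale differences. The first two facts, with $\zeta=1$, give the first assertions. The third gives the last one. \qed

\subsection{Proof of Lemma \ref{lem:path}}

For $d=1$, everything except \eqref{E3} follows from Lemma \ref{lem:lt}. Until the last paragraph let $d\ge2$, and put $\theta=1-1/(2d)$. Note that $J=o(T^{1/\theta})$ and $\theta<1-2\kappa$.

\medskip\noindent\emph{Additive functionals.}
Let $f\ge0$ and $\sigma\ge\sup_y\EE_y\int_0^1f(X_t)\,dt$. We claim that for $T\ge2$ and $z>0$, with probability at least $1-5e^{-z}$,
\begin{equation}\label{eq:bern}
cT\|f\|_1-2\sigma z\le\int_0^Tf(X_t)\,dt\le CT\|f\|_1+6\sigma z .
\end{equation}
Put $Y_i=\int_{i-1}^if(X_t)\,dt$. For $i\ge2$ we have $y_i:=\EE(Y_i\given X^{i-2})\asymp\|f\|_1$ by \eqref{eq:dens}. Expanding $Y_i^m$ as an integral over ordered times and using the Markov property gives $\EE(Y_i^m\given X^{i-2})\le m!\,\sigma^{m-1}y_i$. With $t=1/(2\sigma)$ it follows that
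\[
\EE(e^{tY_i}\given X^{i-2})\le e^{2ty_i},\qquad\EE(e^{-tY_i}\given X^{i-2})\le e^{-ty_i/2},
\]
and likewise $\EE e^{tY_1}\le2$. Chernoff's bound, applied separately to $Y_1$ and to the even and odd indices $i\ge2$, proves \eqref{eq:bern}.

By \eqref{eq:hold} we may take $\sigma=C\|f\|_{r/2}$. The choice $z=x/\sigma$ then proves the last assertion of the lemma.

\medskip\noindent\emph{Proof of \eqref{E1} and \eqref{E2}.}
For the indicator of a dyadic cube $I$ of side $2^{-j}$, \eqref{eq:hold} with $a=d$ allows $\sigma=C2^{-j}$. Take $z=2^{j/2}$ in \eqref{eq:bern}. For any $j_0\to\infty$, a union bound shows that with high probability, for all such cubes with $j\ge j_0$,
\begin{equation}\label{eq:cubes}
cT-C2^{jd\theta}\le\frac1{|I|}\int_0^T1_I(X_t)\,dt\le CT+C2^{jd\theta}.
\end{equation}
Let $j_0$ be the largest integer with $C2^{j_0d\theta}\le cT/2$, so that $2^{j_0d}\asymp T^{1/\theta}$.

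If $h$ is a trigonometric polynomial of degree at most $2^j$, the Sobolev inequality on each cube of side $2^{-j}$ and Parseval's identity give
\begin{equation}\label{eq:MZ}
\sum_I|I|\sup_I|h|^2\lesssim\sum_{i=0}^d4^{-ij}\|\nabla^ih\|_2^2\lesssim\|h\|_2^2 .
\end{equation}
Let $h\in V_J$. Applying \eqref{eq:MZ} to $\nabla h$ with $j=j_0$, we obtain
\[
\|h\|_2^2\le2\sum_I|I|\inf_I|h|^2+C4^{-j_0}J^{2/d}\|h\|_2^2 .
\]
The last coefficient tends to zero, so \eqref{eq:cubes} yields \eqref{E1}.

For $h\in V_n$, take the smallest $j\ge j_0$ with $2^j\ge An^{1/d}$. Then \eqref{eq:cubes} and \eqref{eq:MZ} give
\begin{equation}\label{eq:Vn}
Q(h)\lesssim(T+n^\theta)\|h\|_2^2 .
\end{equation}
Split a general finite sum $h$ at the indices $2^iJ$, $i\ge0$, into pieces $h^{(i)}\in V_{2^iJ}$. Then $Q(h)^{1/2}\lesssim\sqrt T\sum_i2^{i\theta/2}\|h^{(i)}\|_2$. Since $\theta<1-2\kappa$, the Cauchy--Schwarz inequality gives \eqref{E2}.

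\medskip\noindent\emph{Proof of \eqref{E3}.}
Let $n\le T^{1/\theta}$ if $d\ge2$, and let $n$ be arbitrary if $d=1$. By \eqref{eq:Vn} or Lemma \ref{lem:lt}, we have $Q\le CT$ on the unit sphere of $V_n$, for all these $n$ on one event of high probability. The norm $(\sum_{k\le n}M_k^2)^{1/2}$ is at most twice the maximum of $M$ over a $\frac12$-net of that sphere with at most $5^n$ points. By \eqref{eq:expm}, on that event the maximum exceeds $\sqrt{4CT(n+x)}$ with probability at most $5^ne^{-2(n+x)}$. The sum of these probabilities over $n$ tends to zero.

For $d\ge2$ and larger $n$ we use $\EE M_k^2\le A^2T$. By Markov's inequality, $\sum_{k\le n}M_k^2\le Tn\omega_n^\kappa$ outside an event of probability $A^2\omega_n^{-\kappa}$. The sum over $n=2^i\ge T^{1/\theta}$ tends to zero, and the other $n$ follow by monotonicity. \qed

\subsection{Proof of Proposition \ref{prop:minimax}}\label{app:minimax}

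Let $n=\lceil T^{d/(d+2\beta)}\rceil$ and $b_\sigma=c_1T^{-1/2}\sum_{k\le n}\sigma_k\phi_k$ for $\sigma\in\{-1,1\}^n$. For small $c_1$ we have $\|b_\sigma\|_{2,\beta}\le R$. At least half of the $\sigma$ satisfy $\|b_\sigma\|_r\lesssim\sqrt{n/T}\to0$. This is trivial for $d=1$, and follows from \eqref{eq:basis} and Khintchine's inequality for $d\ge2$.

A Hamming ball of radius $n/4$ contains a fraction at most $e^{-n/8}$ of all sign vectors. So we can select at least $e^{n/8}/2$ of these $b_\sigma$ at mutual $L^2$-distance at least $c_1\sqrt{n/T}$. By Lemma \ref{lem:lt}, or by \eqref{eq:hold} and \eqref{eq:dens}, the Kullback--Leibler divergence of $P^{b_\sigma}$ relative to $P^0$ is
\[
\tfrac12\EE^{b_\sigma}Q(b_\sigma)\lesssim T\|b_\sigma\|_2^2+\|b_\sigma\|_r^2\le c_1^2n+o(1).
\]
For small $c_1$, Fano's inequality gives the result. \qed

\begin{thebibliography}{99}\small

\bibitem{Ar} D.~G. Aronson (1968). Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22, 607--694.

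\bibitem{BY} M.~T. Barlow and M. Yor (1982). Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and applications to local times. \emph{J. Funct. Anal.} 49, 198--229.

\bibitem{BSW} A. Barron, M.~J. Schervish and L. Wasserman (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} 27, 536--561.

\bibitem{GR} M. Giordano and K. Ray (2022). Nonparametric Bayesian inference for reversible multidimensional diffusions. \emph{Ann. Statist.} 50, 2872--2898.

\bibitem{KSVZ} B.~T. Knapik, B.~T. Szab\'o, A.~W. van der Vaart and J.~H. van Zanten (2016). Bayes procedures for adaptive inference in inverse problems for the white noise model. \emph{Probab. Theory Related Fields} 164, 771--813.

\bibitem{NR} R. Nickl and K. Ray (2020). Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. \emph{Ann. Statist.} 48, 1383--1408.

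\bibitem{PPRS} O. Papaspiliopoulos, Y. Pokern, G.~O. Roberts and A.~M. Stuart (2012). Nonparametric estimation of diffusions: a differential equations approach. \emph{Biometrika} 99, 511--531.

\bibitem{PSZ} Y. Pokern, A.~M. Stuart and J.~H. van Zanten (2013). Posterior consistency via precision operators for Bayesian nonparametric drift estimation in SDEs. \emph{Stochastic Process. Appl.} 123, 603--628.

\bibitem{Rosa} P. Rosa (2025). $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503.

\bibitem{RS} J. Rousseau and B. Szab\'o (2017). Asymptotic behaviour of the empirical Bayes posteriors associated to maximum marginal likelihood estimator. \emph{Ann. Statist.} 45, 833--865.

\bibitem{SVZ13} B.~T. Szab\'o, A.~W. van der Vaart and J.~H. van Zanten (2013). Empirical Bayes scaling of Gaussian priors in the white noise model. \emph{Electron. J. Stat.} 7, 991--1018.

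\bibitem{SVZ15} B.~T. Szab\'o, A.~W. van der Vaart and J.~H. van Zanten (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} 43, 1391--1428.

\bibitem{VZ} A.~W. van der Vaart and J.~H. van Zanten (2008). Reproducing kernel Hilbert spaces of Gaussian priors. \emph{IMS Collections} 3, 200--222.

\bibitem{W19} J. van Waaij (2019). Adaptive posterior contraction rates for empirical Bayesian drift estimation of a diffusion. arXiv:1909.12710.

\bibitem{WZ16} J. van Waaij and H. van Zanten (2016). Gaussian process methods for one-dimensional diffusions: optimal rates and adaptation. \emph{Electron. J. Stat.} 10, 628--645.

\bibitem{WZ17} J. van Waaij and H. van Zanten (2017). Full adaptation to smoothness using randomly truncated series priors with Gaussian coefficients and inverse gamma scaling. \emph{Statist. Probab. Lett.} 123, 93--99.

\end{thebibliography}

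\end{document}
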